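\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{{\bf 1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\G}{\mathcal G}

\title{Real interpolation of abstract Hardy spaces with arbitrary Banach function spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernicot proved that an abstract Hardy space $H^1$, whose oscillation operators satisfy a maximal inequality of exponent $\sigma$, can replace $L^1$ in real interpolation with certain Lebesgue spaces. We replace the Lebesgue space by an arbitrary Banach function space $Y$ and find the exact condition. We attach to $Y$ an index $i(Y)$, computed on indicator functions, and show that $(H^1,Y)_{\theta,s}=(L^1,Y)_{\theta,s}$ as soon as $i(Y)>0$ and $\theta\, i(Y)\geq 1/\sigma$. On $\R^n$, and on every unbounded geodesic doubling space, the condition is also necessary: when it fails, the identity fails for some Hardy space of the class. We deduce the optimal class of weights, an estimate of the $K$-functional valid for every $Y$, and a result for the complex method.

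\medskip
{\bf Key words}: Hardy spaces, atomic decomposition, interpolation, Banach function spaces, weights.
\end{abstract}

\tableofcontents

\section{Introduction.}

On a space of homogeneous type $(X,d,\mu)$, the Hardy space of Coifman and Weiss \cite{CW} is generated by normalized functions which are supported in a ball and have vanishing integral. Estimates on this space are useful because it can stand for $L^1$ in interpolation. For the real method on $\R^n$, this goes back to Rivi\`ere and Sagher \cite{RS}.

Operators with other cancellations require other atoms. Bernicot and Zhao \cite{BZ} proposed to start from a collection $\mathbb B=(B_Q)$ of operators indexed by the balls, uniformly bounded on some $L^\beta$, and to take as atoms the images under $B_Q$ of normalized functions supported in $Q$. Their only structural assumption concerns $A_Q=Id-B_Q$: for some $\sigma\in(\beta',\infty]$ and all $g\in L^{\beta'}$,
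\begin{equation}\label{M}
\sup_{Q\ni x}\left(\frac1{\mu(Q)}\int_Q|A_Q^*g|^\sigma d\mu\right)^{1/\sigma}\leq C_0\,M_{HL,\beta'}(g)(x).\tag{$M_\sigma$}
\end{equation}
The main theorem of Bernicot \cite{B} states that if (\ref{M}) holds, $\mu(X)=\infty$ and $H^1\hookrightarrow L^1$, then the norm of $(H^1,L^p)_{\theta,s}$ is equivalent to that of $L^{t,s}$ for
$$\frac1t=1-\theta+\frac\theta p,\qquad \sigma'<t<p\leq\beta,\qquad 1\leq s<\infty.$$
(We write the couple in the opposite order to \cite{B}.) A version for Sobolev spaces is in \cite{BB}.

Beyond Lebesgue spaces, the results known to us concern the classical $H^1$ and $BMO$ on $\R^n$ and the complex method. Kopaliani \cite{Ko} treated variable exponents. Rutsky \cite{R} interpolated $BMO$ with order continuous lattices having the Fatou property, assuming that the maximal operator is bounded on an associated lattice. These are sufficient conditions. In the different setting of analytic Hardy-type subspaces, Kalton \cite{Ka} obtained a characterization for the complex method.

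We ask for which spaces $Y$ and which $\theta$ the theorem of \cite{B} is true with $Y$ in place of $L^p$. The answer depends on one number. The index $i(Y)$ is the supremum of the exponents $a$ such that
$$\|\one_{\bigcup S_i}\|_{Y'}\leq C\epsilon^a\|\one_{\bigcup Q_i}\|_{Y'}$$
whenever the $Q_i$ are disjoint balls and each $S_i$ fills a proportion at most $\epsilon$ of a fixed dilate of $Q_i$. Precise definitions are in Section \ref{sdef}.

\begin{thm}\label{main}
Let $\mu(X)=\infty$, $1<\beta\leq\infty$, $\beta'<\sigma\leq\infty$ and $0<\theta<1$. Let $Y$ be a Banach function space on $X$. Consider the following statements.
\begin{itemize}
\item[(a)] $i(Y)>0$ and $\theta\, i(Y)\geq1/\sigma$.
\item[(b)] For every collection satisfying (\ref{M}), every complete Hardy space $H^1$ associated to it and every $s\in(0,\infty]$,
$$(H^1,Y)_{\theta,s}=(L^1,Y)_{\theta,s}\quad\text{with equivalent quasi-norms.}$$
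\item[(c)] For every collection satisfying (\ref{M}), there is $s\in(0,\infty]$ such that $(H^1_{ato},Y)_{\theta,s}=(L^1,Y)_{\theta,s}$.
\end{itemize}
Then (a)$\Rightarrow$(b)$\Rightarrow$(c). If $(X,d)$ is a geodesic metric space, the three statements are equivalent.
\end{thm}

We do not assume that $Y$ is separable or has the Fatou property, nor that any maximal operator is bounded on it. Since $i(L^p)=1/p'$, the theorem contains that of \cite{B}; the spaces of finite atomic sums are treated in Theorem \ref{suff}. The converse concerns the whole class defined by (\ref{M}), and a particular collection may do better. We do not claim the converse for non-geodesic spaces.

The proof in \cite{B} combines the good-$\lambda$ inequality of Auscher and Martell \cite{AM} with the duality theorem of the real method. Here we work with the set function $S\mapsto\|\one_S\|_{Y'}$, which is not additive, and we use duality only in an auxiliary space of Beurling type \cite{Be}. Two classical ideas enter: Gehring's argument \cite{G} in Lemma \ref{JN}, and the covering argument of Krylov and Safonov \cite{KS} in Lemma \ref{taub}. Conditions of $A_\infty$ type on disjoint families of cubes were introduced by Diening \cite{D} for the maximal operator; see also Lerner \cite{L}. For the converse, we truncate the weights of Coifman and Rochberg \cite{CR} and build one collection $\mathbb B$ adapted to infinitely many of them.

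Section \ref{sint} proves Theorem \ref{main} and determines the admissible weights. Section \ref{sapp} contains applications and Section \ref{sex} examples.

\section{Definitions and first properties of the spaces.}\label{sdef}

Let $d$ be a quasi-distance on $X$, with constant $K_0$ in the triangle inequality, and let $\mu$ be a doubling measure. As usual, balls are open and have finite positive measure, and the Lebesgue differentiation theorem holds. We assume $\mu(X)=\infty$, except in Remark \ref{finite}. Functions are real valued, except for the complex method.

A ball $Q$ comes with a center and a radius $r_Q$. We put $\kappa=7K_0^2$ and use Vitali's lemma in this form: a family of balls with bounded radii has a countable disjoint subfamily $(Q_i)$ such that, for each ball $Q$ of the family, $2Q$ lies in some $\kappa Q_i$. We write
$$\av g{r,Q}=\left(\frac1{\mu(Q)}\int_Q|g|^r\right)^{1/r},\qquad N_r(g,Q)=\sup_{\lambda\geq1}\av g{r,\lambda Q},$$
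and $M_{HL,r}(g)(x)=\sup_{Q\ni x}\av g{r,Q}$. By doubling,
\begin{equation}\label{big}
\av g{r,P}\lesssim N_r(g,Q)\quad\text{if the ball $P$ meets $Q$ and $r_P\geq r_Q$.}
\end{equation}
Together with the weak type $(r,r)$ of $M_{HL,r}$, this gives $\inf_QM_{HL,r}(g)\lesssim N_r(g,Q)$.

Fix $\beta\in(1,\infty]$ and write $b=\beta'$. A \emph{collection} is a family $(B_Q)$ of linear operators, uniformly bounded on $L^\beta$. When $\beta=\infty$, it is part of (\ref{M}) that the adjoints act on $L^1$.

\begin{df}[\cite{BZ,B}]
An \emph{atom} is a function $B_Qf$ with $f$ supported in $Q$ and $\|f\|_\beta\leq\mu(Q)^{-1/b}$. The space $H^1_{ato}$ consists of the sums $\sum\lambda_im_i$, where the $m_i$ are atoms and $\sum|\lambda_i|<\infty$. Its norm is the infimum of $\sum|\lambda_i|$. Using only finite sums, one gets $H^1_{F,ato}$.
\end{df}

By H\"older's inequality, (\ref{M}) implies that for $f\in L^\beta$ supported in $Q$ and $g\in L^b$,
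\begin{equation}\label{M2}
\left|\int A_Qf\cdot g\right|\leq C_1\,\mu(Q)\av f{\sigma',Q}N_b(g,Q).
\end{equation}
Taking $|g|\leq1$, we see that the atoms are bounded in $L^1$. So $H^1_{ato}\hookrightarrow L^1$ automatically, and $H^1_{ato}$ is complete. We call \emph{complete Hardy space} any Banach space $H^1$ with $H^1_{ato}\hookrightarrow H^1\hookrightarrow L^1$. This includes the molecular spaces and the completions considered in \cite{B}, when they embed in $L^1$.

\begin{df}
A \emph{Banach function space} is a Banach space $Y$ of functions integrable on every ball, which contains an a.e.\ positive function and has the following property: if $f$ is measurable, $y\in Y$ and $|f|\leq|y|$, then $f\in Y$ and $\|f\|_Y\leq\|y\|_Y$. We put
$$\|g\|_{Y'}=\sup_{\|y\|_Y\leq1}\int|gy|,\qquad c(S)=\|\one_S\|_{Y'}.$$
\end{df}

We call $c(S)$ the capacity of $S$. It is monotone, subadditive and continuous along increasing unions. It is positive when $\mu(S)>0$. It is finite on bounded sets, because a positive functional on a Banach lattice is continuous. We abbreviate $c(\{g>\lambda\})$ to $c(g>\lambda)$.

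\begin{df}
Let $a>0$. We say that $Y$ satisfies $(R_a)$ if there is $C$ such that
\begin{equation}\label{R}
c\Big(\bigcup_iS_i\Big)\leq C\epsilon^a\,c\Big(\bigcup_iQ_i\Big)\tag{$R_a$}
\end{equation}
for every $\epsilon\in(0,1]$, every finite family of disjoint balls $Q_i$, and all measurable $S_i\subset\kappa Q_i$ with $\mu(S_i)\leq\epsilon\mu(\kappa Q_i)$. The \emph{index} $i(Y)$ is the supremum of these $a$, and is $0$ if there is none.
\end{df}

The inequality extends to countable families by continuity of $c$. It also implies an estimate in the other direction.

\begin{lem}\label{taub}
Assume (\ref{R}) and let $\eta\in(0,1)$. For every measurable set $G$, the union of all balls $Q$ with $\mu(G\cap Q)>\eta\mu(Q)$ has capacity at most $C_\eta\, c(G)$.
\end{lem}

\begin{proof}
Fix $\epsilon_0\in(0,1)$ with $C\epsilon_0^a\leq1/2$. Call a ball $P$ \emph{full} for $G$ if $\mu(P\setminus G)\leq\epsilon_0\mu(P)$. Let $\Gamma(G)$ be the union of the balls $2P$ with $P$ full. For finitely many disjoint full balls, (\ref{R}) with $S_i=P_i\setminus G$ gives
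$$c\Big(\bigcup P_i\Big)\leq c(G)+\frac12\,c\Big(\bigcup P_i\Big),$$
so $c(\bigcup P_i)\leq2c(G)$. Vitali's lemma and (\ref{R}) with $\epsilon=1$ then give $c(\Gamma(G))\lesssim c(G)$; one first bounds the radii and then lets the bound tend to infinity.

The sets $G_k=\Gamma^k(G)$ increase up to null sets, by the density theorem. It suffices to find $n=n(\eta)$ such that $Q\subset G_n$ whenever $\mu(G\cap Q)>\eta\mu(Q)$.

Let $m$ be a large integer. Put $U_0=Q$ and $U_{k+1}=\bigcup_{x\in U_k}B(x,2\delta r_Q)$, where $\delta=\delta(m,K_0)$ is so small that $U_m\subset2K_0Q$. Suppose that for every $k<m$, all the balls centered in $U_k$ and full for $G_k$ have radius less than $\delta r_Q$. Then a.e.\ $x\in G_k\cap U_k$ is the center of a ball $P_x$ which is full for $G_k$ while $2P_x$ is not. Moreover $2P_x\subset G_{k+1}\cap U_{k+1}$. Vitali's lemma, applied to the balls $2P_x$, gives
$$\mu(G_k\cap U_k)\lesssim\sum_i\mu(2P_i\setminus G_k)\leq\mu(G_{k+1}\cap U_{k+1})-\mu(G_k\cap U_k).$$
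Hence $\mu(2K_0Q)\geq(1+c_0)^m\eta\mu(Q)$, with $c_0>0$ independent of $m$. This contradicts doubling if $m=m(\eta)$ is large.

So for some $k<m$, a ball $P$ centered in $2K_0Q$, with $r_P\geq\delta r_Q$, is full for $G_k$. Then $2^jP\subset G_{k+j}$ for all $j\geq1$, and $Q\subset2^jP$ once $2^j\delta\geq3K_0^2$.
\end{proof}

\section{Real interpolation between Hardy spaces and Banach function spaces.}\label{sint}

\subsection{Preliminaries about the real method and duality.}

We use the notation of \cite{BL}:
$$K(\tau,f;E_0,E_1)=\inf_{f=f_0+f_1}\|f_0\|_{E_0}+\tau\|f_1\|_{E_1}.$$
The quasi-norm of $(E_0,E_1)_{\theta,s}$ is that of $\tau^{-\theta}K(\tau,f;E_0,E_1)$ in $L^s(d\tau/\tau)$. We write $K(\tau,f)$ for $K(\tau,f;L^1,Y)$. This quantity increases with $|f|$, and
\begin{equation}\label{Kc}
\int_S|f|\leq K(c(S),f).
\end{equation}
If $f=f_0+f_1$ and $S=\{|f_0|>|f_1|\}$, then $|f|\one_S\leq2|f_0|$ and $|f|\one_{X\setminus S}\leq2|f_1|$. So, up to a factor $2$, $K(\tau,f)$ can be computed with the splittings $f=f\one_S+f\one_{X\setminus S}$.

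Condition $(M_\infty)$ implies (\ref{M}) for every finite $\sigma>b$. Until Theorem \ref{suff}, we therefore assume (\ref{M}) with $\sigma<\infty$.

Fix a finite $\gamma\in[\sigma',\beta]$. By doubling, there are concentric balls $R_0\subset R_1\subset\cdots$ with $2\mu(R_j)\leq\mu(R_{j+1})\lesssim\mu(R_j)$. With $R_{-1}=\emptyset$, let $W$ be the Banach space defined by
$$\|f\|_W=\sum_{j\geq0}\mu(R_j)^{1/\gamma'}\|f\one_{R_j\setminus R_{j-1}}\|_\gamma.$$
Then $W\hookrightarrow L^1\cap L^\gamma$, and $W^*$ is a space of functions with $\|g\|_{W^*}\simeq N_{\gamma'}(g,R_0)$. Since $b\leq\gamma'$, we have $N_b(g,Q)\leq C_Q\|g\|_{W^*}$ for every ball $Q$.

We call $g\in W^*$ \emph{admissible} if $|\int mg|\leq1$ for every atom $m$. The next lemma shows that this makes sense.

\begin{lem}\label{dec}
The atoms belong to $W$. If $g$ is admissible, then on every ball $Q$ we can write $g=g_1+g_2$ with
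$$\av{g_1}{b,Q}\leq1,\qquad\av{g_2}{\sigma,Q}\leq C_1N_b(g,Q).$$
\end{lem}

\begin{proof}
Let $f\in L^\beta$ be supported in $Q$; then $f\in W$. For $g\in W^*$, apply (\ref{M2}) to truncations of $|g|\operatorname{sign}(A_Qf)$. By monotone convergence, $A_Qf\in W$ and (\ref{M2}) holds for all $g\in W^*$. So the functional $f\mapsto\int A_Qf\cdot g$ is represented by some $g_2\in L^\sigma(Q)$ with the stated bound. If $g_1=g-g_2$, then $\int_Qfg_1=\int B_Qf\cdot g$, and admissibility gives the bound on $g_1$.
\end{proof}

\subsection{The condition is sufficient.}

The main estimate is the following.

\begin{prop}\label{Kest}
There is $q>\sigma$, depending only on $X,\beta,\sigma,C_0$, such that if $Y$ satisfies (\ref{R}), then for $f\in L^1+Y$ and $\tau>0$,
\begin{equation}\label{KK}
K(\tau,f;H^1_{ato},Y)\leq C\,I(\tau,f),\qquad I(\tau,f):=\sum_{k\geq0}2^kK(2^{-kaq}\tau,f).
\end{equation}
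In particular $f\in H^1_{ato}+Y$ when $I(\tau,f)<\infty$. The constant depends on $Y$ only through $a$ and the constant in (\ref{R}).

Suppose in addition that
\begin{itemize}
\item[$(F)$] $L^1\cap L^\gamma\subset Y$ for some finite $\gamma\in[\sigma',\beta]$, and every continuous functional on $Y$ is given by integration against a function.
\end{itemize}
Then for $f\in Y$, (\ref{KK}) also holds with $H^1_{F,ato}$.
\end{prop}

We need two lemmas on admissible functions. The first one does not involve $Y$.

\begin{lem}\label{JN}
There are $q>\sigma$, $\eta\in(0,1)$ and $C$ such that for every admissible $g$ and every ball $Q$,
\begin{equation}\label{JN1}
N_q(g,Q)\leq C\,(1+N_b(g,Q)).
\end{equation}
Moreover $N_q(g,Q)\leq C$ if $\mu(\lambda Q\cap\{|g|>1\})\leq\eta\mu(\lambda Q)$ for all $\lambda\geq1$.
\end{lem}

\begin{proof}
Put $\Lambda=1+N_b(g,Q)$, and let $D\geq e$ be chosen later. Let $\lambda\geq\lambda_0:=C_D\Lambda$, where $C_D$ exceeds the constant in (\ref{big}) and $C_D^b\geq D^{\sigma-b}$.

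For a.e.\ $x\in Q$ with $|g(x)|>\lambda$, the set of radii $r$ such that $\av g{b,B(x,r)}>\lambda$ is nonempty. By (\ref{big}) it is bounded by $r_Q$. Choose in it a radius larger than half of its supremum. Vitali's lemma gives disjoint balls $P_i\subset\kappa Q$ such that the $\kappa P_i$ cover almost all of $Q\cap\{|g|>\lambda\}$ and
$$N_b(g,\kappa P_i)\leq\lambda,\qquad\lambda^b\mu(P_i)\leq2\int_{P_i\cap\{|g|>\lambda/2\}}|g|^b.$$
The function $\varphi(v)=\min(v^\sigma,(D\lambda)^{\sigma-b}v^b)$ satisfies $\varphi(v+w)\leq2^\sigma(\varphi(v)+\varphi(w))$. So Lemma \ref{dec} on $\kappa P_i$ yields
$$\int_{\kappa P_i}\varphi(|g|)\leq2^\sigma\big((D\lambda)^{\sigma-b}+C_1^\sigma\lambda^\sigma\big)\mu(\kappa P_i)\lesssim\lambda^\sigma\mu(P_i).$$
We sum over $i$ and divide by $\lambda^{\sigma-b}$:
\begin{equation}\label{level}
\int_{Q\cap\{|g|>\lambda\}}|g|^b\min\Big(\frac{|g|}\lambda,D\Big)^{\sigma-b}\leq C_2\int_{\kappa Q\cap\{|g|>\lambda/2\}}|g|^b.
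\end{equation}
The constant $C_2$ does not depend on $D$.

Let $q=\sigma+1/\log D$ and $g_n=\min(|g|,n)$, with $n>\lambda_0$. Multiply (\ref{level}) by $\lambda^{q-b-1}$ and integrate over $(\lambda_0,n)$. At a point where $g_n>D\lambda_0$, the integral in $\lambda$ on the left is at least
$$\int_{g_n/D}^{g_n}\lambda^{q-b-1}\Big(\frac{g_n}\lambda\Big)^{\sigma-b}d\lambda\geq\frac{\log D}e\,g_n^{q-b}.$$
On the right it is at most $(2g_n)^{q-b}/(q-b)\leq2^\sigma g_n^{q-b}/(\sigma-b)$. Adding the points where $g_n\leq D\lambda_0$, we get
$$\frac1{\mu(Q)}\int_Q|g|^bg_n^{q-b}\leq(D\lambda_0)^{q-b}\Lambda^b+\frac{C_3}{\log D}\,\frac1{\mu(\kappa Q)}\int_{\kappa Q}|g|^bg_n^{q-b},$$
with $C_3$ independent of $D$. Fix $D$ with $\log D\geq2C_3$. The same inequality, with the same $\Lambda$, holds for all the larger dilates of $Q$. The supremum of the left side over these dilates is at most $n^{q-b}\Lambda^b$, so we may absorb the last term. Letting $n\to\infty$ proves (\ref{JN1}).

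Under the density assumption, H\"older's inequality gives
$$N_b(g,Q)\leq1+\eta^{1/b-1/q}N_q(g,Q).$$
For small $\eta$, the second assertion follows from (\ref{JN1}).
\end{proof}

\begin{lem}\label{decay}
Assume (\ref{R}). If $g$ is admissible and $\|g\|_{Y'}\leq\tau$, then $\int|fg|\lesssim I(\tau,f)$ for every $f\in L^1+Y$. Moreover these functions $g$ form a bounded subset of $W^*$.
\end{lem}

\begin{proof}
Let $G=\{|g|>1\}$, so that $c(G)\leq\tau$, and take $\eta$ from Lemma \ref{JN}. Fix a bounded set $E$. If $Q\supset R_0$, then (\ref{R}) gives $c(R_0)\lesssim(\mu(R_0)/\mu(Q))^ac(Q)$. So $c(B(x,r))\to\infty$ as $r\to\infty$, uniformly for $x\in E$. By Lemma \ref{taub}, the radii $r$ such that
$$\mu(G\cap B(x,r))>\eta\mu(B(x,r))$$
are therefore bounded, uniformly for $x\in E$. For a.e.\ $x\in G\cap E$ such radii exist, and we choose one larger than half of their supremum. Let $(Q_i)$ be the disjoint subfamily given by Vitali's lemma.

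By Lemma \ref{JN}, $\av g{q,\kappa Q_i}\leq C$. Hence $S_i=\kappa Q_i\cap\{|g|>\lambda\}$ satisfies $\mu(S_i)\lesssim\lambda^{-q}\mu(\kappa Q_i)$. For $\lambda\geq1$, (\ref{R}) and Lemma \ref{taub} give
$$c(E\cap\{|g|>\lambda\})\lesssim\lambda^{-aq}\,c\Big(\bigcup Q_i\Big)\lesssim\lambda^{-aq}\tau.$$
Let $E$ increase to $X$. Then by (\ref{Kc}),
$$\int_G|fg|\leq\sum_{k\geq0}2^{k+1}\int_{\{|g|>2^k\}}|f|\lesssim I(\tau,f).$$
Also $\int_{X\setminus G}|fg|\leq K(\tau,f)$, since $|g|\leq1$ there and $\|g\|_{Y'}\leq\tau$.

For the last assertion, fix $\lambda\geq1$ with $C_\eta\tau/\lambda<c(R_0)$. Since $c(|g|>\lambda)\leq\tau/\lambda$, Lemma \ref{taub} shows that $\{|g|>\lambda\}$ has density at most $\eta$ in every ball containing $R_0$. The function $g/\lambda$ is admissible, so Lemma \ref{JN} gives $N_{\gamma'}(g,R_0)\leq N_q(g,R_0)\leq C\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Kest}]
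Fix $\tau$ and write $\|f\|_\tau=K(\tau,f;H^1_{ato},Y)$. This is a complete norm on $H^1_{ato}+Y$. Let $U\subset W$ be the convex hull of the atoms and of the functions $y\in Y\cap W$ with $\tau\|y\|_Y\leq1$. Then $\|u\|_\tau\leq1$ on $U$. If $g$ is in the polar $U^\circ\subset W^*$, then $g$ is admissible, and $\|g\|_{Y'}\leq\tau$ by monotone convergence.

By Lemma \ref{decay}, $U^\circ$ is bounded. By the bipolar theorem, the closure $\overline U$ in $W$ contains a ball centered at $0$. So there is $C_\tau$ such that every $e\in W$ can be written $u+e'$, with $u\in C_\tau\|e\|_WU$ and $\|e'\|_W\leq\|e\|_W/2$. Iterating, we get a series which converges both in $W$ and in $H^1_{ato}+Y$. Both spaces embed in $L^1_{loc}$, so
\begin{equation}\label{qual}
\|e\|_\tau\leq2C_\tau\|e\|_W\qquad(e\in W).
\end{equation}
Now let $f\in W$. Lemma \ref{decay} and the bipolar theorem give $f\in C\,I(\tau,f)\,\overline U$. By (\ref{qual}), $\|u\|_\tau\leq1$ on $\overline U$. This proves (\ref{KK}) on $W$.

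Let $f\in L^1+Y$ with $I(\tau,f)<\infty$. Write $f=f_0+f_1$ with $|f_0|\leq|f|$, $f_0\in L^1$ and $\tau\|f_1\|_Y\leq3K(\tau,f)$. The functions $u_n=f_0\one_{R_n\cap\{|f_0|\leq n\}}$ belong to $W$ and tend to $f_0$ in $L^1$. For $m>n$ and $v>0$,
$$K(v,u_m-u_n)\leq\min\big(\|f_0-u_n\|_1,K(v,f)\big).$$
By dominated convergence, $I(\tau,u_m-u_n)\to0$. So $(u_n)$ converges to $f_0$ in $H^1_{ato}+Y$, and $\|f_0\|_\tau\lesssim I(\tau,f)$. This proves (\ref{KK}).

Finally assume $(F)$, and build $W$ with the same $\gamma$. Then $W\hookrightarrow Y$ by the closed graph theorem, so the atoms lie in $Y$. Let $f\in Y$. The Hahn--Banach theorem gives a functional on $Y$ which is dominated by $K(\tau,\cdot\,;H^1_{F,ato},Y)$ and agrees with it at $f$. It is given by a function $g$ with $\|g\|_{Y'}\leq\tau$. This function belongs to $W^*$ and is admissible, so Lemma \ref{decay} concludes the proof.
\end{proof}

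We obtain the first half of Theorem \ref{main}; the implication (b)$\Rightarrow$(c) is trivial.

\begin{thm}\label{suff}
Assume (\ref{M}) with $\sigma\in(\beta',\infty]$, $i(Y)>0$ and $\theta\,i(Y)\geq1/\sigma$. Let $s\in(0,\infty]$. Then $(H^1,Y)_{\theta,s}=(L^1,Y)_{\theta,s}$ for every complete Hardy space $H^1$.

If $Y$ satisfies $(F)$ and $H^1\subset Y$ is a normed space with $H^1_{F,ato}\hookrightarrow H^1\hookrightarrow L^1$, then $(H^1,Y)_{\theta,s}=(L^1,Y)_{\theta,s}\cap Y$. In both cases the two interpolation quasi-norms are equivalent.
\end{thm}

\begin{proof}
If $\sigma=\infty$, replace it by a finite exponent so large that the assumptions still hold. Since $q>\sigma$, we can choose $a<i(Y)$ with $aq\theta>1$. In $L^s(d\tau/\tau)$, the function $\tau^{-\theta}2^kK(2^{-kaq}\tau,f)$ has quasi-norm
$$2^{k(1-aq\theta)}\|f\|_{(L^1,Y)_{\theta,s}}.$$
These numbers decay geometrically, so (\ref{KK}) gives one inequality. The other follows from $H^1\hookrightarrow L^1$.
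\end{proof}

\begin{rem}\label{finite}
If $\mu(X)<\infty$, then $X$ is a ball, and we take $R_0=X$ and $W=L^\gamma$. The radii in Lemma \ref{decay} remain bounded provided that $C_\eta\tau<c(X)$, so (\ref{KK}) holds for these $\tau$. It follows that $(H^1+Y,Y)_{\theta,s}=(L^1,Y)_{\theta,s}$ under condition (a). In general $H^1+Y$ cannot be replaced by $H^1$: if the atoms have vanishing integral, so do all the elements of $(H^1_{ato},Y)_{\theta,s}$.
\end{rem}

\subsection{The condition is necessary.}

In this subsection $(X,d)$ is a geodesic metric space, so $\kappa=7$, and we assume statement (c) of Theorem \ref{main}. We set
$$\sigma_0=\sigma,\ \ \Phi(v)=v\quad\text{if }\sigma<\infty;\qquad\sigma_0=2,\ \ \Phi(v)=\log(1+v)\quad\text{if }\sigma=\infty.$$

\begin{df}
Let $g\geq0$ be bounded with bounded support, $T\geq1$ and $0<\rho\leq1$. A \emph{witness} for $g$ on a ball $Q$ is a pair $(\nu,R)$, where $\nu\geq0$ and $R\supset Q$ is a ball with $r_R\geq\rho$, such that
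$$\mu(R\cap\{g\geq\nu\})\geq\mu(R)/T,\qquad\av g{\sigma_0,Q}\leq T(1+\nu).$$
It is \emph{easy} if $\nu=0$, or if $g\leq T(1+\nu)$ on $Q$.

We write $g\in\G_T$ if, for some scale $\rho$, every ball has a witness and every ball with $r_Q\leq\rho$ has an easy one. Such a function is a \emph{model} if these witnesses can be chosen with $R=3Q$ whenever $r_Q\geq\rho$. Given a ball $P$ and $\delta>0$, it is \emph{$(P,\delta)$-small} if $\mu(P\cap\{g>0\})\leq\delta$ and every ball $Q\subset P$ with $r_Q\geq\delta$ has an easy witness.
\end{df}

If $g$ is a model in $\G_T$ and $\lambda\geq1$, then $(g/\lambda-1)_+$ is a model in $\G_{2T}$. Indeed it suffices to replace $\nu$ by $(\nu/\lambda-1)_+$.

\begin{prop}\label{models}
For every $T_0\geq1$ there is $V$ such that all the models $g\in\G_{T_0}$ satisfy
\begin{equation}\label{weak}
c(g>\lambda)\leq V\,\Phi(\lambda)^{-1/\theta}\,c(g>0)\qquad(\lambda>0).
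\end{equation}
\end{prop}

Statement (c) gives no uniformity with respect to the collection. We recover it by gluing.

\begin{lem}\label{glue}
For every $T\geq1$ there are $P$, $\delta$ and $V$ such that (\ref{weak}) holds for all $(P,\delta)$-small functions $g\in\G_T$.
\end{lem}

\begin{proof}
Suppose not.

\emph{1) Choice of a sequence.} We choose inductively $(P_n,\delta_n)$-small functions $g_n\in\G_T$, with scales $\rho_n$, and numbers $\lambda_n$ such that
\begin{equation}\label{viol}
c(g_n>\lambda_n)>n\,\Phi(\lambda_n)^{-1/\theta}c(g_n>0).
\end{equation}
Once $g_m$ is chosen, take $\delta'_m>0$ with two properties. First, removing a set of measure at most $\delta_m'$ from $\{g_m>\lambda_m\}$ leaves at least half of its capacity. This is possible by absolute continuity of the integral of a nearly extremal $y\in Y$. Second, $\delta'_m\leq\mu(R)/(2T)$ for every ball $R$ which meets $\{g_m>0\}$ and has radius at least $\rho_m$.

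For $m<n$, we require that $\delta_n\leq\min(\rho_m,2^{-n}\delta'_m)$. We also require that $P_n$ contain the support of $g_m$ and all the balls $Q$ with $\av{g_m}{\sigma_0,Q}>T$. These balls meet the support and have bounded measure, so their union is bounded.

The sets
$$D_n=\{g_n>0\}\setminus\bigcup_{k>n}\{g_k>0\}$$
are disjoint, and $\mu(\{g_n>0\}\setminus D_n)\leq\delta'_n$. Put $h_n=\Phi(g_n)\one_{D_n}$.

On a given ball $Q$, at most one of the $g_n$ has no easy witness. Indeed, if $g_m$ has none and $n>m$, then $Q\subset P_n$ and $r_Q>\rho_m\geq\delta_n$, so $g_n$ has one.

\emph{2) Construction of the collection.} Fix $Q$. For each $n$ choose a witness $(\nu_n,\widetilde Q_n)$ for $g_n$, easy if possible, and let $J=\{n:\nu_n\geq1\}$. For $n\in J$, the set $E_n=\widetilde Q_n\cap D_n\cap\{g_n\geq\nu_n\}$ has measure at least $\mu(\widetilde Q_n)/(2T)$. Put $k_n=h_n\one_Q$ if $\sigma<\infty$, and $k_n=\min(h_n,\Phi(\nu_n))\one_Q$ if $\sigma=\infty$. Define
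$$A_Q^*\phi=\sum_{n\in J}\frac{\int_{E_n}\phi}{\int_{E_n}h_n}\,k_n.$$
The functions $k_n/\Phi(\nu_n)$, $n\in J$, have disjoint supports. If $\sigma=\infty$, they are bounded by $1$. If $\sigma<\infty$, they are bounded by $2T$, except possibly one, whose $L^\sigma$ average on $Q$ is at most $2T$. Hence
$$\av{A_Q^*\phi}{\sigma,Q}\leq8T^2\sup_{R\supset Q}\av\phi{1,R}.$$
Since $A_Q^*\phi$ is supported in $Q$, the operators $A_Q^*$ are uniformly bounded on $L^b$. Let $A_Q$ be the adjoint of $A_Q^*$, acting on $L^\beta$, and let $B_Q=Id-A_Q$. This collection satisfies (\ref{M}).

We claim that $\av{h_n-A_Q^*h_n}{b,Q}\lesssim1$, uniformly in $n$ and $Q$. If $n\notin J$, then $A_Q^*h_n=0$ and $\av{g_n}{\sigma_0,Q}\leq2T$, which suffices. If $n\in J$, then $A_Q^*h_n=k_n$. On $Q$, the difference $h_n-k_n$ vanishes when $\sigma<\infty$. When $\sigma=\infty$ it lies between $0$ and $\log(1+g_n/(1+\nu_n))$, whose $L^b$ average is bounded. This proves the claim. As each $h_n$ is bounded and atomic series converge in $L^1$, it follows that
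$$\Big|\int\phi\,h_n\Big|\lesssim\|\phi\|_{H^1_{ato}},\quad\text{uniformly in $n$.}$$

\emph{3) The contradiction.} By (c) and the open mapping theorem,
$$K(\tau,f;H^1_{ato},Y)\lesssim\tau^\theta\|f\|_{(L^1,Y)_{\theta,s}}\lesssim\tau^\theta\|f\|_1^{1-\theta}\|f\|_Y^\theta\qquad(f\in L^1\cap Y).$$
With $z=\|h_n\|_{Y'}<\infty$, this gives $|\int fh_n|\lesssim z^\theta\|f\|_1^{1-\theta}\|f\|_Y^\theta$. Taking $f=|y|\one_{\{h_n>\lambda\}}$ with $\|y\|_Y\leq1$, we get $c(h_n>\lambda)\lesssim\lambda^{-1/\theta}z$. Therefore, for every $\lambda_0>0$,
$$z\leq\int_0^\infty c(h_n>\lambda)\,d\lambda\leq\lambda_0\,c(h_n>0)+C\lambda_0^{1-1/\theta}z.$$
A large $\lambda_0$ gives $z\lesssim c(g_n>0)$. Thus
$$c(g_n>\lambda_n)\leq2c(h_n>\Phi(\lambda_n))\lesssim\Phi(\lambda_n)^{-1/\theta}c(g_n>0),$$
uniformly in $n$. This contradicts (\ref{viol}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{models}]
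We split a model into two small functions. Let $T=CT_0$, where $C\geq2$ is a large constant depending only on the doubling constant. Take $P$ and $\delta$ from Lemma \ref{glue}.

Choose concentric balls $P\subset P'\subset P''$ with $r_{P'}>1$, $c(P'\setminus P)>0$ and $r_{P''}\geq3r_{P'}$. A ball $R$ which meets $P'$ and is not contained in $P''$ satisfies $r_R\geq r_{P''}/3>1$ and $3P''\subset11R$. We take $P''$ so large that all these balls $R$, and $P''$ itself, have measure at least $2T_0\mu(P')$. None of these choices depends on $g$.

Let $g\in\G_{T_0}$ be a nonzero model, and let $(\Lambda,3P'')$ be its witness on $P''$.

\emph{1) The lower part.} Let $g^-$ be equal to $0$ on $P$, to $\Lambda$ on $P'\setminus P$, and to $\min(g,\Lambda)$ outside $P'$. We exhibit a witness for $g^-$ on each ball $Q$.
\begin{itemize}
\item If $Q\subset P''$, take $(\Lambda,3P'')$. It is easy, since $g^-\leq\Lambda$.
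\item If $Q\not\subset P''$ and $Q$ misses $P'$, take $(\min(\nu,\Lambda),R)$, where $(\nu,R)$ is the witness for $g$ on $Q$. It is easy when $(\nu,R)$ is.
\item If $Q\not\subset P''$ and $Q$ meets $P'$, do the same with the witness for $g$ on $11Q$. Here $r_Q>1$. Since $\Lambda^{\sigma_0}\mu(P')\leq\int_{3P''}\min(g,\Lambda)^{\sigma_0}$, we have $\int_Q(g^-)^{\sigma_0}\leq2\int_{11Q}\min(g,\Lambda)^{\sigma_0}$, which gives the bound on the average.
\end{itemize}
In each case, removing $P'$ from the witnessing ball leaves a level set of density at least $1/(2T_0)$. So $g^-$ belongs to $\G_T$ and is $(P,\delta)$-small.

Let $\alpha=c(P'\setminus P)$ and $0<\lambda<\Lambda$. We have $c(g^->\lambda)\geq\alpha$ and
$$c(g>\lambda)\leq c(g^->\lambda)+c(P),\qquad c(g^->0)\leq c(g>0)+\alpha.$$
Therefore, by Lemma \ref{glue},
\begin{equation}\label{low}
\frac{c(g>\lambda)}{c(g>0)}\leq\frac{c(g>\lambda)+\alpha}{c(g>0)+\alpha}\leq\Big(2+\frac{c(P)}\alpha\Big)\frac{c(g^->\lambda)}{c(g^->0)}\lesssim\Phi(\lambda)^{-1/\theta}.
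\end{equation}

\emph{2) The upper part.} Let $D\geq1$, $\Lambda_1=D(1+\Lambda)$ and $g^+=(g/\Lambda_1-1)_+\in\G_T$. We have $\av{g/\Lambda_1}{\sigma_0,P''}\leq T_0/D$. So if $D$ is large, independently of $g$, then $\mu(P\cap\{g^+>0\})\leq\delta$, and $\av{g^+}{\sigma_0,Q}\leq1$ for every ball $Q\subset P$ with $r_Q\geq\delta$. Thus $g^+$ is $(P,\delta)$-small.

Let $\lambda\leq2\Lambda_1$. If $\Lambda\leq1$, then $\lambda\leq4D$ and (\ref{weak}) is trivial. If $\Lambda>1$, it follows from (\ref{low}) at the level $\lambda/(4D)<\Lambda$. Now let $\lambda>2\Lambda_1$. Lemma \ref{glue} applied to $g^+$, and the case just treated, give
$$c(g>\lambda)\lesssim\Phi\Big(\frac\lambda{2\Lambda_1}\Big)^{-1/\theta}c(g>\Lambda_1)\lesssim\Big[\Phi\Big(\frac\lambda{2\Lambda_1}\Big)\Phi(\Lambda_1)\Big]^{-1/\theta}c(g>0).$$
We conclude because $\Phi(2vw)\lesssim\Phi(v)\Phi(w)$ for $v,w\geq1$.
\end{proof}

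We can now finish the proof of the main result.

\begin{proof}[Proof of (c)$\Rightarrow$(a) in Theorem \ref{main}]
Fix a finite $\sigma_1>\sigma_0$. Let $(Q_i)$ be a finite family of disjoint balls, $1\leq t\leq7$ and $P_i=tQ_i$. Let $S_i\subset P_i$ satisfy $\mu(S_i)\leq\epsilon\mu(P_i)$.

\emph{1) A model which is large on $\bigcup S_i$.} Let $\rho\leq1$ be smaller than all the radii, and let $M^\rho$ be the maximal operator over the balls of radius at least $\rho$. Put
$$w_i=\big(\epsilon^{-1}M^\rho\one_{S_i}\big)^{\sigma_0/\sigma_1},\qquad g=\Big(\sum_iw_i\one_{P_i}\Big)^{1/\sigma_0}.$$
Kolmogorov's inequality gives $\av{w_i}{1,P_i}\lesssim1$. If $r_Q\geq\rho$, then on $Q$
$$M^\rho\one_{S_i}\leq M_{HL,1}(\one_{S_i\cap3Q})+C\inf_{3Q}M^\rho\one_{S_i},$$
and the first term can be omitted when $r_Q=\rho$. With $m_i=\inf_{3Q}w_i$, Kolmogorov's inequality therefore gives $\av{w_i}{1,Q}\lesssim m_i$. If $r_Q=\rho$, we even have $\sup_Qw_i\lesssim m_i$.

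Fix $Q$ with $r_Q\geq\rho$ and consider the balls $P_i$ which meet it. Those of radius at most $r_Q$ lie in $3Q$. Their contribution to $\int_Qg^{\sigma_0}$ is at most $C\sum\mu(Q_i)\lesssim\mu(Q)$. Let $J$ index the others and let $m=\sum_Jm_i$. Then
$$\av g{\sigma_0,Q}^{\sigma_0}\lesssim1+m,\qquad\text{and}\qquad\sup_Qg^{\sigma_0}\lesssim m\quad\text{if }r_Q=\rho.$$
For $i\in J$, the set $P_i\cap3Q$ contains a ball of radius $r_Q$. To find its center, start from a point of $P_i\cap Q$ and follow a geodesic towards the center of $P_i$, for a length $r_Q$ or until this center is reached.

So $\psi=\sum_Jm_i\one_{P_i}$ has average at least $2c_0m$ on $3Q$, for a constant $c_0>0$. Since $\psi\leq m$, we have $g^{\sigma_0}\geq\psi\geq c_0m$ on a proportion at least $c_0$ of $3Q$. Hence $((c_0m)^{1/\sigma_0},3Q)$ is a witness on $Q$, and it is easy if $r_Q=\rho$. For $r_Q<\rho$ we use the witness of the concentric ball of radius $\rho$. Thus $g$ is a model in $\G_{T_0}$, with $T_0$ depending only on $X,\sigma_0,\sigma_1$.

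\emph{2) Decay of the capacity.} We claim that $c(g>\lambda)\lesssim\lambda^{-\omega}c(g>0)$ for some $\omega>0$. If $\sigma<\infty$, this is Proposition \ref{models}, with $\omega=1/\theta$. If $\sigma=\infty$, apply that proposition to $(g/\lambda-1)_+$. For a large constant $A$ it gives $c(g>A\lambda)\leq\frac12c(g>\lambda)$ for all $\lambda\geq1$, and we iterate.

As $\rho$ decreases to $0$, $g$ increases, and it eventually exceeds $\frac12\epsilon^{-1/\sigma_1}$ at almost every point of $\bigcup S_i$. So, with $a=\omega/\sigma_1$,
\begin{equation}\label{Rt}
c\Big(\bigcup S_i\Big)\lesssim\epsilon^a\,c\Big(\bigcup tQ_i\Big),\qquad1\leq t\leq7.
\end{equation}

\emph{3) Removal of the dilation.} A doubling measure on a geodesic space has annular decay \cite{Bu}: there are $C,\xi>0$ such that $\mu(P\setminus(1-\delta)P)\leq C\delta^\xi\mu(P)$ for all balls $P$ and all $\delta\in(0,1)$. Apply (\ref{Rt}) to $S_i=tQ_i\setminus(1-\delta)tQ_i$. For a small fixed $\delta$ this gives $c(\bigcup S_i)\leq\frac12c(\bigcup tQ_i)$, and by subadditivity
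$$c\Big(\bigcup tQ_i\Big)\leq2\,c\Big(\bigcup(1-\delta)tQ_i\Big).$$
After a bounded number of steps we get $c(\bigcup7Q_i)\lesssim c(\bigcup Q_i)$. Now (\ref{Rt}) with $t=7$ gives (\ref{R}), so $i(Y)>0$. If $\sigma<\infty$, then $i(Y)\geq1/(\theta\sigma_1)$ for every $\sigma_1>\sigma$, which proves (a).
\end{proof}

\subsection{Interpolation with Lebesgue and weighted Lebesgue spaces.}

For $Y=L^p$ we have $c(S)=\mu(S)^{1/p'}$, so $i(Y)=1/p'$. If $1/t=1-\theta+\theta/p$, then $\theta\,i(Y)=1/t'$. Thus under (\ref{M}), every complete Hardy space satisfies
$$(H^1,L^p)_{\theta,s}=L^{t,s}\qquad(1<t<p\leq\infty,\ \ t\geq\sigma',\ \ 0<s\leq\infty).$$
For finite $p\leq\beta$, condition $(F)$ holds, so Theorem \ref{suff} also covers the finite atomic and molecular spaces of \cite{B}. For those spaces $p=\infty$ has to be excluded. Indeed, if the atoms have bounded support, a set $S$ of finite measure which is not essentially bounded satisfies $K(\tau,\one_S;H^1_{F,ato},L^\infty)=\tau$.

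We turn to weights, on $\R^n$ for simplicity. Let $u$ be positive and locally integrable. Recall that $u\in RH_r$ means $\av u{r,Q}\lesssim\av u{1,Q}$ for all balls, and that $A_\infty=\bigcup_{r>1}RH_r$. Put
$$Y_p(u)=\{f:\ f/u\in L^p(u\,dx)\}.$$
For finite $p$ this is $L^p(u^{1-p}dx)$; in particular $Y_1(u)=L^1$.

\begin{thm}\label{weights}
Let $1<t<p\leq\infty$ and $1/t=1-\theta+\theta/p$. The identity
$$(H^1_{ato},Y_p(u))_{\theta,t}=L^t(u^{1-t}dx)$$
holds for every collection satisfying (\ref{M}) if and only if
\begin{itemize}
\item $u\in A_\infty$, in the case $\sigma=\infty$;
\item $t\geq\sigma'$ and $u\in RH_r$ for all $1<r<(\sigma/t')'$, in the case $\sigma<\infty$.
\end{itemize}
\end{thm}

\begin{proof}
Dividing by $u$ shows that $(L^1,Y_p(u))_{\theta,t}=Y_t(u)$. We have $c(S)=u(S)^{1/p'}$. Since $u\,dx$ is additive, (\ref{R}) is equivalent, with $\nu=ap'$, to
$$u(S)\lesssim(|S|/|Q|)^\nu\,u(Q)\qquad(S\subset7Q).$$
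This forces $\nu\leq1$, as one sees by cutting $Q$ into many pieces of equal measure. If $u\in RH_r$, then $u$ is doubling, and H\"older's inequality gives the estimate with $\nu=1/r'$.

Conversely, suppose the estimate holds with $\nu<1$. Applied to $S=7Q\cap\{u>\lambda\av u{1,Q}\}$, it gives $|S|\lesssim\lambda^{-1/(1-\nu)}|Q|$. So $u\in RH_r$ whenever $1/r'<\nu$.

Let $r_u$ be the supremum of the $r\geq1$ with $u\in RH_r$. We have shown that $\theta\,i(Y_p(u))=(1-1/r_u)/t'$, and Theorem \ref{main} applies.
\end{proof}

\begin{rem}
The exponents $p$ and $\beta$ do not appear in the condition. Since $H^1$ carries no weight, the weight varies along the scale, so the formula differs from the one in Section 3.3 of \cite{B}.
\end{rem}

\section{Applications.}\label{sapp}

We return to a general space of homogeneous type and assume (\ref{M}). We fix $r\in(1,\infty)$ with $r\geq\sigma'$. Since $Y$ is arbitrary in Proposition \ref{Kest}, we may adapt it to a given function.

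\subsection{A correction theorem.}

\begin{prop}\label{corr}
Suppose that $F=M_{HL,r}(f)$ is finite a.e. For every set $S$ with $\int_SF<\infty$, there is $h\in H^1_{ato}$ such that
$$h=f\ \text{ on }S,\qquad|h|\leq F\ \text{ on }X,\qquad\|h\|_{H^1_{ato}}\lesssim\int_SF.$$
Consequently, for every Banach function space $Y$, and with a constant independent of $Y$,
$$K(\tau,f;H^1_{ato},Y)\lesssim K(\tau,M_{HL,r}(f);L^1,Y).$$
\end{prop}

\begin{proof}
We may assume that $m=\int_SF>0$, and that $\sigma<\infty$ after replacing an infinite $\sigma$ by a large finite one. Choose $r_1\in(q',r)$. By the Coifman--Rochberg estimate \cite{CR}, $\av F{r_1,\kappa Q}\lesssim\av F{1,Q}$. So the space normed by $\|\phi/F\|_\infty$, whose capacity is $E\mapsto\int_EF$, satisfies (\ref{R}) with $a=1/r_1'$ and a constant independent of $f$. Note that $aq>1$.

For this space, $|\phi|\leq F\one_S$ and $D\geq1$, we have
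$$I(Dm,\phi)\leq m\sum_{k\geq0}2^k\min(1,2^{-kaq}D)\lesssim mD^{1/(aq)}.$$
With a large fixed $D$, (\ref{KK}) gives $\phi=h+y$, where $\|h\|_{H^1_{ato}}\lesssim m$ and $|y|\leq F/2$.

Start from $\phi_0=f\one_S$, write $\phi_n=h_n+y_n$ in this way, and put $\phi_{n+1}=y_n\one_S$. Then $|y_n|\leq2^{-n-1}F$ and $\|h_n\|_{H^1_{ato}}\lesssim2^{-n}m$. The function
$$h=\sum_nh_n=f\one_S-\sum_ny_n\one_{X\setminus S}$$
has the required properties. Since $|f-h|\leq2F\one_{X\setminus S}$, the last assertion follows by optimizing over $S$.
\end{proof}

\subsection{The complex method.}

For the classical $BMO$ on $\R^n$, a dual form of the next result is Rutsky's theorem \cite{R}. All the spaces are now complexified.

\begin{thm}
Let $H^1$ be a complete Hardy space and $Y$ a Banach function space. If $M_{HL,r}$ is bounded on $E=[L^1,Y]_\theta$, then $[H^1,Y]_\theta=E$.
\end{thm}

\begin{proof}
One inclusion follows from $H^1\hookrightarrow L^1$. For the other, let $f\in E$ be real with norm $1$, and let $F=M_{HL,r}(f)$. The space $E$ embeds in the Calder\'on product $(L^1)^{1-\theta}Y^\theta$ \cite[\S13.6]{C}. So $F=v^{1-\theta}w^\theta$ with $v,w>0$ and $\|v\|_1+\|w\|_Y\lesssim1$.

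Let $h_k$ be given by Proposition \ref{corr} for $\Omega_k=\{v>2^kw\}$, and put $d_k=h_k-h_{k+1}$. Then $|d_k|\leq2F\one_{X\setminus\Omega_{k+1}}$. Summing geometric series, we get
$$\sum_{k\in\mathbb Z}2^{k\theta}\|d_k\|_{H^1}\lesssim\int F\,(v/w)^\theta=\|v\|_1,\qquad\sum_{k\in\mathbb Z}2^{k(\theta-1)}|d_k|\lesssim F\,(v/w)^{\theta-1}=w.$$
For finite $J\subset\mathbb Z$, the analytic function $z\mapsto\sum_J2^{k(\theta-z)}d_k$ shows that
$$\Big\|\sum_Jd_k\Big\|_{[H^1,Y]_\theta}\lesssim\Big(\sum_J2^{k\theta}\|d_k\|_{H^1}\Big)^{1-\theta}\|w\|_Y^\theta.$$
So $\sum d_k$ converges in $[H^1,Y]_\theta$, with bounded norm. Its sum is $f$, because $\|h_k\|_{H^1}\to0$ as $k\to+\infty$ and $|f-h_{-k}|\leq2^{1-k(1-\theta)}w$.
\end{proof}

\section{Examples.}\label{sex}

\subsection{Some indices.}

If $M_{HL,r}$ is bounded on $Y$ for some $r>1$, then $i(Y)\geq1/r'$. Indeed, with the notation of (\ref{R}),
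$$\int_{\bigcup S_i}|y|\lesssim\epsilon^{1/r'}\sum_i\mu(Q_i)\av y{r,\kappa Q_i}\leq\epsilon^{1/r'}\int_{\bigcup Q_i}M_{HL,r}(y).$$
This covers the Morrey spaces and the variable Lebesgue spaces on which that operator is bounded.

Such a bound is not necessary. On $\R^n$, the weight $u=|x|^\alpha$ with $\alpha\geq0$ belongs to every class $RH_r$, so $i(Y_p(u))=1/p'$. For large $\alpha$, neither $Y_p(u)$ nor $Y_t(u)$ contains the indicator function of the unit ball, and the maximal operator does not act on these spaces.

If $Y$ is rearrangement invariant on $\R^n$, then $c(S)=\varphi(|S|)$, where $\varphi$ is the fundamental function of $Y'$. In this case $i(Y)$ is the supremum of the $a$ such that $\varphi(\epsilon v)\lesssim\epsilon^a\varphi(v)$ for all $v>0$ and $\epsilon\leq1$.

\subsection{Some collections.}

Let $A_Qf=(\mu(Q)^{-1}\int_Qf)\one_Q$, or let $A_Q=e^{-r_Q^2L}$ for a semigroup with Gaussian upper bounds. Then $(M_\infty)$ holds. So
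$$(H^1_{ato},Y)_{\theta,s}=(L^1,Y)_{\theta,s}$$
for all $\theta$ and $s$, and for every Banach function space with $i(Y)>0$.

Suppose instead that the $A_Q$ only satisfy $L^{p_0}$--$L^\beta$ off-diagonal estimates with summable coefficients, for some $1<p_0<\beta$. This is the situation of the divergence form operators considered in \cite{B}. Then $(M_{p_0'})$ holds \cite{BZ,B}, and the identity is true as soon as $\theta\,i(Y)\geq1-1/p_0$.

\end{document}
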